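\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Regulators of abelian coverings]{A short proof that regulators of finite abelian coverings grow sub-exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of L\^e's theorem on the growth of regulators in finite abelian coverings. It uses linear algebra and one average of roots of unity, and does not use the Manin--Mumford theorem.
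\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complexes over $\BZ[\BZ^n]$ and their finite quotients}
Let $\pi=\BZ^n$, written multiplicatively with unit $e$. Let $\cC=(C_k,\partial_k)$ be a bounded complex of finitely generated free $\BZ[\pi]$-modules, each with a chosen basis. The main example is the cellular complex of a $\BZ^n$-covering of a finite CW-complex.

Throughout, $\Gamma$ denotes a subgroup of finite index in $\pi$. It determines a free $\BZ$-complex $\cC_\Gamma=\BZ[\pi/\Gamma]\otimes_{\BZ[\pi]}\cC$, whose basis consists of the $\pi/\Gamma$-translates of the chosen basis. We declare this basis orthonormal. Fix a word length $l$ on $\pi$, and write $\la\Gamma\ra$ for the least length of a non-trivial element of $\Gamma$.

Let $F$ be the field of fractions of $\BZ[\pi]$. The $L^2$-homology $H_k^{(2)}(\cC)$ is zero exactly when $H_k(\cC\otimes_{\BZ[\pi]}F)=0$, see \cite[Lemma 1.34]{Luck}. As in \cite{Le1}, we work with the latter condition. If it holds for all $k$, then $\cC$ is called {\em $L^2$-acyclic}.

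\subsection{Torsions and regulators}\label{sec.def}
Let $\cE=(E_k,d_k)$ be a finitely generated free $\BZ$-complex with an orthonormal basis, such as $\cC_\Gamma$. Write $Z_k$ for its cycles and $B_k$ for its boundaries, and put $\overline B_k=E_k\cap\BC B_k$. The torsion subgroup of $H_k(\cE)$ is then $\overline B_k/B_k$, and its free part is $Z_k/\overline B_k$. The {\em homology torsion}, the {\em combinatorial Ray--Singer torsion} and the {\em $k$-th regulator} are
\[
\tau^H(\cE)=\prod_k|\overline B_k/B_k|^{(-1)^{k+1}},\qquad
\tau^{RS}(\cE)=\prod_k({\det}'d_k)^{(-1)^k},
\]
\[
R_k(\cE)=\vol(H_k(\cE)_{free})=\frac{\vol(Z_k)}{\vol(\overline B_k)}.
\]
The notations ${\det}'$ and $\vol$ are explained in Section \ref{sec.vol}.

\subsection{Main results}
We reprove the two theorems of L\^e \cite{Le1}. The first one compares the two torsions.

\begin{Thm}[L\^e]\label{thm.1}
If $\cC$ is $L^2$-acyclic, then
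\[
\lim_{\la\Gamma\ra\to\infty}\frac{\ln\tau^H(\cC_\Gamma)-\ln\tau^{RS}(\cC_\Gamma)}{|\pi:\Gamma|}=0.
\]
\end{Thm}

\begin{remark}
The theorem concerns only the difference of the two terms. Their separate convergence is a Diophantine problem, for which see \cite{Le2,Dim}.
\end{remark}

\subsection{Refinement}
The second theorem treats one degree at a time, and implies the first.

\begin{Thm}[L\^e]\label{thm.2}
If $H^{(2)}_k(\cC)=0$ for some $k$, then for this $k$
\[
\lim_{\la\Gamma\ra\to\infty}\frac{\ln R_k(\cC_\Gamma)}{|\pi:\Gamma|}=0.
\]
\end{Thm}

\begin{remark}
Before \cite{Le1}, Bergeron and Venkatesh \cite[Section 7]{BV} had treated cyclic coverings, and Raimbault \cite{Ra} had obtained the limit along specially constructed sequences of subgroups. We know of no earlier proof of the general statement other than that of \cite{Le1}.
\end{remark}

\subsection{On the proofs}
The proof in \cite{Le1} rests on Laurent's theorem \cite{Laurent}, the Manin--Mumford theorem for $(\BC^*)^n$. It takes the maximal torsion cosets on which the Laplacian is singular and describes the Galois closure of each. It then computes the associated idempotents of $\BC[\pi/\Gamma]$, estimates a volume for each coset, and combines the estimates.

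We use neither torsion cosets nor idempotents. The proof has two steps.
\begin{enumerate}
\item The regulator is controlled by any family of integer vectors whose span {\em contains} the harmonic chains (Proposition \ref{pro.reg}).
\item The orbit sums of finitely many elements of $\pi\setminus\{e\}$, chosen independently of $\Gamma$, form such a family. This follows by averaging one equation over a Galois group (Lemma \ref{lem.tor}).
\end{enumerate}

The ingredients have precedents. The first step merges two estimates from \cite[Sections 3 and 5]{Le1}. The statement of Lemma \ref{lem.tor} is known: it follows from Mann's theorem \cite{Mann}, and L\^e deduces it from Laurent's theorem in \cite[Section 1]{Le2}, where orbit sums are also used, in the study of homology torsion. The average by which we prove it is the classical Ramanujan sum behind the equidistribution of Galois orbits of torsion points, cf.\ \cite[Section 3]{DH}. Our contribution is to observe that these pieces suffice for Theorem \ref{thm.2}. All of them are proved below.

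\subsection{Organization of the paper}
Section \ref{sec.vol} recalls a volume formula. Sections \ref{sec.reg} and \ref{sec.tor} supply the two steps, and Section \ref{sec.proofs} derives the theorems.

\section{Geometric determinant and volume}\label{sec.vol}

For a linear map $T$ of finite-dimensional Hermitian spaces, ${\det}'T$ denotes the product of its non-zero singular values. A {\em lattice} is the $\BZ$-span $\Lambda$ of $\BC$-linearly independent vectors $v_1,\dots,v_s$, and its volume is $\vol(\Lambda)=\det((v_i,v_j))^{1/2}$. Empty products and determinants equal $1$.

Hadamard's inequality gives $\vol(\Lambda)\le\prod_i\|v_i\|$. Passing to a sublattice of finite index multiplies the volume by the index. A subgroup of $\BZ^N\subset\BC^N$ is a lattice of volume at least $1$, because its Gram determinant is a positive integer. We also need the following standard formula.

\begin{lemma}\label{lem.vol}
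Let $\Lambda$ be a lattice and $T$ a linear map from $\BC\Lambda$ to a Hermitian space. If $\Lambda\cap\ker T$ spans $\ker T$, then $T\Lambda$ is a lattice and
\[
\vol(\Lambda\cap\ker T)\,\vol(T\Lambda)={\det}'(T)\,\vol(\Lambda).
\]
The hypothesis holds whenever $T\Lambda\subset\BZ^N\subset\BC^N$.
\end{lemma}

\begin{proof}
Since $\Lambda/(\Lambda\cap\ker T)$ is torsion-free, a basis of $\Lambda\cap\ker T$ extends to a basis of $\Lambda$. Replace the added vectors by their components orthogonal to $\ker T$, and let $\Lambda'$ be the lattice these components span. The Gram matrix becomes block diagonal and keeps its determinant, so $\vol(\Lambda)=\vol(\Lambda\cap\ker T)\vol(\Lambda')$. On $\BC\Lambda'=(\ker T)^\perp$ the map $T$ is injective and multiplies volumes by ${\det}'T$. As $T\Lambda'=T\Lambda$, the formula follows.

If $T\Lambda\subset\BZ^N$, then $\ker T$ is defined, in a basis of $\Lambda$, by linear equations with integer coefficients. This gives the last assertion.
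\end{proof}

\section{The regulator and the two torsions}\label{sec.reg}

In this section $\cE$ is a $\BZ$-complex as in Subsection \ref{sec.def}.

\subsection{Ratio of the torsions}
Lemma \ref{lem.vol}, for $\Lambda=E_k$ and $T=d_k$, gives
\[
{\det}'d_k=\vol(Z_k)\vol(B_{k-1})=\vol(Z_k)\,\vol(\overline B_{k-1})\,|\overline B_{k-1}/B_{k-1}|.
\]
The alternating product over $k$ is the known identity (see \cite[Section 2.2]{BV})
\begin{equation}\label{eq.ratio}
\tau^{RS}(\cE)=\tau^H(\cE)\prod_kR_k(\cE)^{(-1)^k}.
\end{equation}

\subsection{A bound for the regulator}
The Laplacian $D_k=d_k^*d_k+d_{k+1}d_{k+1}^*$ is an integer matrix acting on $E_k\otimes\BC$. Its kernel $\cH_k$ is the space of {\em harmonic chains}. Since $(D_kx,x)=\|d_kx\|^2+\|d_{k+1}^*x\|^2$, this space is the orthogonal complement of $\BC B_k$ in $\BC Z_k$.

\begin{proposition}\label{pro.reg}
Let $v_1,\dots,v_s\in E_k$ be non-zero vectors whose $\BC$-span contains $\cH_k$, and let $K\ge\max(1,\|D_k\|)$. Then
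\[
|\ln R_k(\cE)|\le\sum_{i=1}^s\ln\big(K\|v_i\|\big).
\]
\end{proposition}

\begin{proof}
Every term of the sum is non-negative, so after discarding some $v_i$ we may assume that they are linearly independent. Let $\Lambda$ be their $\BZ$-span and $L=\Lambda\cap\cH_k$. Lemma \ref{lem.vol} applies to the restriction of $D_k$ to $\BC\Lambda$, because $D_k\Lambda\subset E_k$. It shows that $L$ spans $\cH_k$ and that
\[
\vol(L)\le\vol(L)\vol(D_k\Lambda)\le K^s\vol(\Lambda)\le\prod_{i=1}^s\big(K\|v_i\|\big).
\]

It remains to check that $\vol(L)^{-1}\le R_k(\cE)\le\vol(L)$. The orthogonal projection $p:\BC Z_k\to\cH_k$ has kernel $\BC B_k$, and ${\det}'p=1$. Thus $R_k(\cE)=\vol(pZ_k)$ by Lemma \ref{lem.vol}. The lattices $L\subset pZ_k$ both span $\cH_k$, which gives the upper bound. For the lower bound, take bases $(x_i)$ of $L$ and $(pz_j)$ of $pZ_k$, with $z_j\in Z_k$. Computing in an orthonormal basis of $\cH_k$, we get
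\[
\vol(L)\vol(pZ_k)=|\det((x_i,pz_j))|=|\det((x_i,z_j))|.
\]
The left side is positive and the right side is an integer, so both are at least $1$.
\end{proof}

\section{Torsion points}\label{sec.tor}

We view a torsion point of $(\BC^*)^n$ as a character $\chi:\pi\to\BC^*$ with finite image, and extend it linearly to $\BZ[\pi]$.

\begin{lemma}\label{lem.tor}
For every non-zero $f\in\BZ[\pi]$ there is a finite set $W\subset\pi\setminus\{e\}$ with the following property: if a character $\chi$ has finite image and $\chi(f)=0$, then $\chi(w)=1$ for some $w\in W$.
\end{lemma}

\begin{proof}
Write $f=\sum_{g\in S}c_g\,g$ with non-zero integers $c_g$, and put $M=\sum_{g\in S}|c_g|$. After multiplying $f$ by an element of $\pi$, we may assume $e\in S$. With $\phi$ denoting Euler's function, let
\[
W=\{g^m\mid g\in S\setminus\{e\},\ m\ge1,\ \phi(m)\le M\}.
\]
This set is finite because $\phi(m)\to\infty$, and it avoids $e$ because $\pi$ is torsion-free.

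Suppose $\sum_gc_g\chi(g)=0$, and let $m_g$ be the order of $\chi(g)$. The conjugates of $\chi(g)$ over $\BQ$ are the $\phi(m_g)$ primitive $m_g$-th roots of unity, and their sum is the M\"obius value $\mu(m_g)\in\{0,\pm1\}$. Averaging the equation over the Galois group of $\BQ(\chi(\pi))/\BQ$ therefore gives
\[
\sum_{g\in S}c_g\,\frac{\mu(m_g)}{\phi(m_g)}=0,
\qquad\text{whence}\qquad
1\le|c_e|\le\sum_{g\in S\setminus\{e\}}\frac{|c_g|}{\phi(m_g)}.
\]
So $\phi(m_g)\le M$ for some $g\in S\setminus\{e\}$. Take $w=g^{m_g}$.
\end{proof}

\section{Proofs of Theorems \ref{thm.1} and \ref{thm.2}}\label{sec.proofs}

By \eqref{eq.ratio}, Theorem \ref{thm.1} is obtained by applying Theorem \ref{thm.2} in each of the finitely many degrees of $\cC$.

\begin{proof}[Proof of Theorem \ref{thm.2}]
We first choose the data that do not depend on $\Gamma$. The complex of vector spaces $\cC\otimes_{\BZ[\pi]}F$ is exact in degree $k$, so there are $F$-linear maps $h,h'$ with $\partial_{k+1}h+h'\partial_k=\id$ in that degree. Clearing denominators, we obtain a non-zero $f\in\BZ[\pi]$ and matrices over $\BZ[\pi]$, again called $h,h'$, such that
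\begin{equation}\label{eq.htpy}
\partial_{k+1}h+h'\partial_k=f\cdot\id\quad\text{on }C_k.
\end{equation}
Let $W$ be the set which Lemma \ref{lem.tor} attaches to $f$, and let $b$ be the rank of $C_k$. Let $a_j$ be the sum of the absolute values of all coefficients of all entries of $\partial_j$, and put $K=1+a_k^2+a_{k+1}^2$.

Now let $\cE=\cC_\Gamma$. The group $\pi$ acts on $\cE$, through the finite abelian group $\pi/\Gamma$, by chain maps that permute the basis. Hence $\|d_j\|\le a_j$ and $\|D_k\|\le K$. For the same reason $\cH_k$ is $\pi$-invariant and is spanned by common eigenvectors of $\pi$.

Let $x\in\cH_k$ be such an eigenvector, with character $\chi$. Identity \eqref{eq.htpy} descends to $E_k\otimes\BC$ and gives $\chi(f)x=d_{k+1}hx$. Since $x$ is orthogonal to the boundaries, $\chi(f)=0$. By Lemma \ref{lem.tor}, $wx=x$ for some $w\in W$. In other words, the coordinates of $x$ are constant on each orbit of $w$ in the basis of $E_k$. Therefore $\cH_k$ lies in the span of the orbit sums of the elements of $W$.

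If $w$ has order $r_w$ in $\pi/\Gamma$, then it has $b\,|\pi:\Gamma|/r_w$ orbits in the basis, and each orbit sum is a vector in $E_k$ of length $\sqrt{r_w}$. Proposition \ref{pro.reg} yields
\begin{equation}\label{eq.final}
\frac{|\ln R_k(\cC_\Gamma)|}{|\pi:\Gamma|}\le b\sum_{w\in W}\frac{\ln(K\sqrt{r_w})}{r_w}.
\end{equation}
Finally, $w^{r_w}$ is a non-trivial element of $\Gamma$, so $r_w\ge\la\Gamma\ra/l(w)$. As $b$, $K$ and $W$ are fixed, the right side of \eqref{eq.final} tends to $0$ when $\la\Gamma\ra\to\infty$.
\end{proof}

\begin{remark}
The bound \eqref{eq.final} is $O(\ln\la\Gamma\ra/\la\Gamma\ra)$, a rate that can also be extracted from \cite{Le1}. It is optimal. Let $t_1,\dots,t_n$ be the standard generators of $\pi$, let $\cC$ be the two-term complex $\partial_1=1-t_1:\BZ[\pi]\to\BZ[\pi]$, and let $\Gamma$ be generated by $t_1^r,\dots,t_n^r$, so that $\la\Gamma\ra=r$ for the standard word length. Then $Z_1$ has a basis of $r^{n-1}$ orthogonal orbit sums of length $\sqrt r$, and $\ln R_1(\cC_\Gamma)/|\pi:\Gamma|=(\ln r)/(2r)$.
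\end{remark}

\end{document}
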